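\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\let\pa\partial
\let\e\varepsilon
\newcommand{\BR}{\mathbb R}
\newcommand{\ch}{\mathcal H^1}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[A short construction of the four-junction solution]
{A short construction of the planar four-junction solution to the vector Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
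Alikakos, Fusco and Geng proved that every strictly calibrated cross is the blow-down of an entire minimizer of a four-well Allen-Cahn energy in the plane. We give a short, self-contained proof of their theorem. We work on rhombi whose sides are orthogonal to the arms of the cross. The excess energy on such rhombi is almost monotone even when their centers move, so one compactness argument carries the junction down to the unit scale with no change of angle. The proof also improves the rate of convergence of the blow-down from $R^{-1/12}$ to $R^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Minimizers of the scalar Allen-Cahn energy resemble minimal hypersurfaces at large scales \cite{modica}, and in low dimensions the entire ones are one-dimensional \cite{savin}. The system
\begin{equation}\label{eq:AC}
 \Delta u-W_u(u)=0,\qquad u:\BR^2\to\BR^2,
\end{equation}
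with a potential $W\geq0$ vanishing at three or more points $a_i$, allows several phases to meet at a junction. Its energy is
\[
 J_\e(u;\Omega)=\int_\Omega e_\e(u)\,dx,\qquad
 e_\e(u):=\frac\e2|\nabla u|^2+\frac1\e W(u).
\]
Baldo \cite{baldo} identified the limit of $J_\e$ as $\e\to0$ with the weighted perimeter
\[
 \cP(E;\Omega)=\sum_{i<j}\sigma_{ij}\,\ch(\pa^*E_i\cap\pa^*E_j\cap\Omega)
\]
of a Caccioppoli partition $E=\{E_i\}$. The weight $\sigma_{ij}=d_W(a_i,a_j)$ is the distance between the wells in the metric \eqref{def:dW}. One then asks which minimizing cones of $\cP$ are blow-downs of entire minimizing solutions of \eqref{eq:AC}.

For the triod, Bronsard, Gui and Schatzman \cite{BGS} found a solution in an equivariant class, and Sternberg and Ziemer \cite{SZ} obtained local minimizers on bounded domains without symmetry. Entire minimizers without symmetry were constructed by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. Geng then proved that their blow-down is unique \cite{G1} and described them along the interfaces \cite{G2}. The case of the cross was settled recently by Alikakos, Fusco and Geng \cite{AFG}. Their proof is the only one we know of, and the purpose of this paper is to give a simpler one.

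We use the hypotheses of \cite{AFG}. Indices of wells and sectors are taken modulo $4$.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=2.8em]
\itemsep0.5em
\item The potential $W\in C^2(\BR^2;[0,\infty))$ has exactly four zeros $a_1,\dots,a_4$, each with positive definite Hessian. For some $M>0$ we have $p\cdot DW(p)>0$ on $\{|p|\geq M\}$.
\item The surface tensions are $\sigma_{i,i+1}=1$ and $\sigma_{13}=\sigma_{24}=s$, where $\sqrt2<s<2$. For $i\neq j$ there is a smooth heteroclinic connection $U_{ij}$ with
\[
 U_{ij}(-\infty)=a_i,\qquad U_{ij}(+\infty)=a_j,\qquad
 \int_\BR\Big(\frac12|U_{ij}'|^2+W(U_{ij})\Big)=\sigma_{ij}.
\]
\end{enumerate}
Up to a rotation, a cross centered at the origin is a set
\[
 \Gamma=\BR(\cos\phi,\sin\phi)\cup\BR(\cos\phi,-\sin\phi),\qquad 0<\phi<\frac\pi2.
\]
We number the components $D_1,\dots,D_4$ of $\BR^2\setminus\Gamma$ counterclockwise, with $(1,0)\in D_1$, and put $u_\Gamma=\sum_ia_i\1_{D_i}$.

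\begin{theorem}[Alikakos--Fusco--Geng {\cite[Theorem 1.1]{AFG}}]\label{thm:main}
Let $W$ satisfy \textup{(W1)} and \textup{(W2)}, and suppose that
\begin{equation}\label{strict}
 \max\{\sin\phi,\cos\phi\}<\frac s2.
\end{equation}
Then \eqref{eq:AC} has a solution $U\in C^2(\BR^2;\BR^2)$ such that
\begin{equation}\label{minimality}
 J_1(U;\Omega)\leq J_1(V;\Omega)
\end{equation}
for all bounded open sets $\Omega$ and all $V\in U+H^1_0(\Omega;\BR^2)$, and
\begin{equation}\label{blowdown}
 U(R\,\cdot)\to u_\Gamma\quad\text{in }L^1_{\mathrm{loc}}(\BR^2;\BR^2)\quad\text{as }R\to\infty.
\end{equation}
\end{theorem}

We obtain \eqref{blowdown} from the estimate
\begin{equation}\label{rate}
 \int_{B_1}|U(Rx)-u_\Gamma(x)|\,dx\leq C(W,\phi)\,R^{-1/2},\qquad R\geq1,
\end{equation}
which sharpens the rate $R^{-1/12}$ of \cite{AFG}.

\begin{rmk}[On the tools]
The only results used without proof are the basic theory of Sobolev functions, BV functions and Caccioppoli partitions \cite[Chapters 3 and 4]{AFP}, and interior estimates for the Laplacian. The strictness of \eqref{strict} is needed once, in Proposition \ref{prop:rigidity}, to exclude interfaces between opposite phases.
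\end{rmk}

\medskip
\noindent\textbf{Main ideas of the proof.}
As in \cite{AFG}, we take a minimizer on a large domain and follow its junction through a sequence of shrinking domains with moving centers. In \cite{AFG} these domains are disks, and a new cross is fitted to the trace on each circle. The changes of angle must be summed. This calls for an energy lower bound and a localization of the interface, both with a rate, and for a class of traces that is reproduced at each step.

We avoid these three ingredients by keeping the cross fixed and changing the shape of the domains. Let $Q_t(z)$ be the rhombus with center $z$ and inradius $t$ whose sides are orthogonal to the arms of $\Gamma$. All nearby translates of $z+\Gamma$ have the same length $4t$ in $Q_t(z)$. We consider the excess
\[
 \cE(z,t)=J_1(u;Q_t(z))-4t
\]
of a map $u$ that is close to $a_i$ in a region around the $i$-th vertex. It has two properties.
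\begin{enumerate}
\item If the excess is bounded and $t$ is large, then $u$ is close to a translate of $u_\Gamma$. This locates a rhombus $Q_{t/2}(z')$ on which $u$ is again close to the four wells around the four vertices.
\item $\cE(z',t/2)\leq\cE(z,t)+2te^{-ct}$. Indeed, the region between the two rhombi consists of four trapezoids of total height $2t$, and each of their cross sections carries a transition.
\end{enumerate}
Hence the excess stays bounded under repeated halving, and we can descend to a fixed scale. No rate is needed in (1), which is proved by compactness.

Several ingredients come from earlier work. The rigidity behind (1) is the equality case of the paired calibration of Lawlor and Morgan \cite{LM}. Pointwise constraints and the cut-off maximum principle are devices of Alikakos and Fusco \cite{AF}. The closest precedent for (2) is Geng \cite{G2}. For an already given triple junction solution, he carries a bound on the excess inward through concentric disks, and he deduces square integrability of the derivative along an arm and localization at distance $R^{1/2}$. Triangles with sides orthogonal to the triod appear in \cite{G3}. Our contribution is to observe that on rhombi the excess estimate tolerates a moving center and fixes the angles, so that it can be used to construct the solution.

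Section \ref{sec:prelim} collects notation and standard tools, with proofs. Section \ref{sec:rhombus} treats the constrained minimization problem and the rigidity of the cross. Properties (1) and (2) are proved in Section \ref{sec:good}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

All constants depend only on $W$ and $\phi$. We write $c$ and $C$ for positive constants whose values are unimportant.

\subsection{The rhombus}
The arms of $\Gamma$ have directions
\[
 \tau_1=-\tau_3=(\cos\phi,\sin\phi),\qquad \tau_2=-\tau_4=(-\cos\phi,\sin\phi).
\]
Let $\nu_i$ be the counterclockwise rotation of $\tau_i$ by $\pi/2$, so that $D_i=\{x\cdot\nu_{i-1}>0>x\cdot\nu_i\}$. Define
\[
 \|x\|:=\max_i\,x\cdot\tau_i=|x_1|\cos\phi+|x_2|\sin\phi,\qquad
 Q_t(z):=\{x:\|x-z\|<t\},
\]
and $Q_t:=Q_t(0)$. The gradient of $\|\cdot\|$ has length $1$ almost everywhere. The vertices of $Q_1$ are
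\[
 q_1=-q_3=(1/\cos\phi,0),\qquad q_2=-q_4=(0,1/\sin\phi).
\]
Its $i$-th side $[q_i,q_{i+1}]$ has outer normal $\tau_i$ and length $(\sin\phi\cos\phi)^{-1}\geq2$.

With $\beta:=\frac1{20}\min\{\tan\phi,\cot\phi\}$, we set
\begin{align*}
 K_i&:=\{x:\ x\cdot\nu_{i-1}>\beta,\ \ x\cdot\nu_i<-\beta,\ \ \tfrac14<\|x\|<1\},\\
 Y&:=\{y:\ |y\cdot\nu_1|\leq\beta,\ |y\cdot\nu_2|\leq\beta\}
   =\{y:\ |y_1|\sin\phi+|y_2|\cos\phi\leq\beta\}.
\end{align*}
The phases will be prescribed on the sets $K_i$ (Figure \ref{fig}), and $Y$ will contain the displacements of the center. Directly from the definitions,
\begin{equation}\label{geom}
 q_i\cdot\nu_{i-1}=-q_i\cdot\nu_i\geq20\beta,\qquad \|y\|\leq\tfrac1{20}\quad\text{for }y\in Y.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.55]
 \fill[gray!25] (1.305,0)--(0,1.556)--(-1.305,0)--(0,-1.556)--cycle;
 \draw[white,line width=6pt] (40:1.02)--(220:1.02) (140:1.02)--(320:1.02);
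 \fill[white] (0.326,0)--(0,0.389)--(-0.326,0)--(0,-0.389)--cycle;
 \draw (1.305,0)--(0,1.556)--(-1.305,0)--(0,-1.556)--cycle;
 \draw[thick] (40:1)--(220:1) (140:1)--(320:1);
 \draw[->] (40:1)--(40:1.3) node[right] {$\tau_1$};
 \draw[->] (140:1)--(140:1.3) node[left] {$\tau_2$};
 \node at (0.75,0) {$K_1$}; \node at (0,0.85) {$K_2$};
 \node at (-0.75,0) {$K_3$}; \node at (0,-0.85) {$K_4$};
 \node[right] at (1.305,0) {$q_1$}; \node[above] at (0,1.556) {$q_2$};
 \begin{scope}[xshift=3.7cm]
  \draw (1.305,0)--(0,1.556)--(-1.305,0)--(0,-1.556)--cycle;
  \draw (0.753,0.06)--(0.1,0.838)--(-0.553,0.06)--(0.1,-0.718)--cycle;
  \draw[dashed] (0.753,0.06)--(1.305,0) (0.1,0.838)--(0,1.556)
                (-0.553,0.06)--(-1.305,0) (0.1,-0.718)--(0,-1.556);
  \fill (0,0) circle (0.02) node[left] {$z$};
  \fill (0.1,0.06) circle (0.02) node[right] {$z'$};
  \node at (0.55,0.61) {$T_1$}; \node at (-0.44,0.61) {$T_2$};
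  \node at (-0.44,-0.55) {$T_3$}; \node at (0.55,-0.55) {$T_4$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the rhombus $Q_1$, the cross and the sets $K_i$. Right: the trapezoids between $Q_t(z)$ and $Q_{t/2}(z')$, with the displacement exaggerated.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:geom}
The sets $K_i$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_i$ is open and connected, and contains $\rho q_i$ for $\frac14<\rho<1$.
\item If $K_i\subset y+\overline{D_i}$ for all $i$, then $y\in Y$.
\item If $y\in Y$, then $K_i$ contains every point of $Q_1$ within distance $\beta$ of the segment $[y+\frac12q_i,\,q_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\rho q_i\in K_i$ by \eqref{geom}. Any $x\in K_i$ is joined in $K_i$ to $\|x\|q_i$ along a side of $Q_{\|x\|}$.

(ii) The first two conditions defining $K_i$ describe a translate of $D_i$ with vertex in $Y\subset Q_{1/4}$. Its edges cross $\{\frac14<\|x\|<1\}$, so $y\cdot\nu_i\geq\sup_{K_i}x\cdot\nu_i=-\beta$ for each $i$. Since $\nu_{i+2}=-\nu_i$, this gives $y\in Y$.

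(iii) Such a point has the form $x=\rho q_i+y'+y''$ with $\rho\geq\frac12$ and $y',y''\in Y$. By \eqref{geom}, $x\cdot\nu_{i-1}\geq8\beta$, $x\cdot\nu_i\leq-8\beta$ and $\|x\|\geq\frac25$.
\end{proof}

\subsection{The metric and one-dimensional estimates}
Let
\begin{equation}\label{def:dW}
 d_W(p,p'):=\inf\int_0^1\sqrt{2W(\gamma)}\,|\gamma'|,\qquad f_i:=d_W(a_i,\cdot),
\end{equation}
where the infimum runs over absolutely continuous paths $\gamma$ from $p$ to $p'$. Every $w\in H^1((r_1,r_2);\BR^2)$ satisfies
\begin{equation}\label{MM}
 d_W(w(r_1),w(r_2))\leq\int_{r_1}^{r_2}\sqrt{2W(w)}\,|w'|\leq\int_{r_1}^{r_2}e_\e(w).
\end{equation}
In particular $|\nabla(f_i\circ v)|\leq\sqrt{2W(v)}\,|\nabla v|\leq e_\e(v)$ for bounded $H^1$ maps $v$.

Using (W1), fix $\delta>0$ so that the closed balls $\overline B_{2\delta}(a_i)$ are disjoint and, on each of them, $W$ is comparable to $|p-a_i|^2$ and strictly increasing along radii. Enlarge $M$ so that $B_M$ contains these balls. For some $\kappa>0$ we then have
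\begin{equation}\label{wells}
 \begin{aligned}
 c|p-a_i|^2\leq\kappa f_i(p)\leq W(p)\leq C|p-a_i|^2\qquad&\text{if }|p-a_i|\leq2\delta,\\
 f_i(p)\geq c\qquad&\text{if }|p-a_i|\geq\delta.
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:decay}
For $r\geq0$ we have
\[
 |U_{ij}(-r)-a_i|+|U_{ij}(r)-a_j|+|U_{ij}'(\pm r)|\leq Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
This is standard; see \cite{AFS}. The energy of $U_{ij}$ equals $d_W(a_i,a_j)$, so \eqref{MM} and the triangle inequality force $|U_{ij}'|^2=2W(U_{ij})$ and $f_j(U_{ij}(r))=\int_r^\infty2W(U_{ij})$. By \eqref{wells}, $(f_j\circ U_{ij})'\leq-2\kappa f_j\circ U_{ij}$ for large $r$. This gives the decay at $+\infty$, and the other end is symmetric.
\end{proof}

\begin{lemma}[Cost of a transition]\label{lem:1d}
Let $L\geq2\ell>0$ and $w\in H^1((0,L);\BR^2)$. If $|w-a_i|\leq\delta$ on $[0,\ell]$ and $|w-a_{i+1}|\leq\delta$ on $[L-\ell,L]$, then
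\[
 \int_0^Le_1(w)\geq1-e^{-\kappa\ell}.
\]
\end{lemma}

\begin{proof}
Put $h=f_i\circ w$ and $\chi(r)=1-e^{-\kappa r}$. On $[0,\ell]$ both $h'$ and $\kappa h$ are at most $e_1(w)$. Hence
\[
 (\chi h)'=\chi h'+(1-\chi)\kappa h\leq e_1(w),
\]
and the energy on $[0,\ell]$ is at least $\chi(\ell)\,d_W(a_i,w(\ell))$. Likewise, the energy on $[L-\ell,L]$ is at least $\chi(\ell)\,d_W(w(L-\ell),a_{i+1})$. Adding \eqref{MM} on the middle interval and using the triangle inequality, we find that the total is at least $\chi(\ell)\sigma_{i,i+1}=\chi(\ell)$.
\end{proof}

\subsection{Sharp interface limit}
We need only the compactness and the lower bound from Baldo's theorem \cite{baldo}, and we recall his argument.

\begin{proposition}\label{prop:baldo}
Let $\e_k\to0$, and let $v_k\in H^1(Q_1;\BR^2)$ satisfy $|v_k|\leq M$ and $\sup_kJ_{\e_k}(v_k;Q_1)<\infty$. Along a subsequence, $v_k\to v=\sum_ia_i\1_{E_i}$ almost everywhere, where $E$ is a Caccioppoli partition of $Q_1$, and
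\begin{equation}\label{liminf}
 \cP(E;A)\leq\liminf_{k\to\infty}J_{\e_k}(v_k;A)\qquad\text{for every open }A\subset Q_1.
\end{equation}
\end{proposition}

\begin{proof}
The functions $f_i\circ v_k$ are bounded in $BV(Q_1)$. Along a subsequence they converge a.e., and $W(v_k)\to0$ a.e. Since the $f_i$ distinguish the wells, $v_k$ converges a.e.\ to a map $v=\sum_ia_i\1_{E_i}$, and $\1_{E_i}=(1-f_i\circ v)^+\in BV(Q_1)$. Every weak limit $\mu$ of the measures $e_{\e_k}(v_k)\,dx$ dominates $|D(f_i\circ v)|$, which equals $\sigma_{ij}\ch$ on $\pa^*E_i\cap\pa^*E_j$. These sets, for $i<j$, are disjoint. So $\mu(A)\geq\cP(E;A)$, which implies \eqref{liminf}.
\end{proof}

The paired calibration \cite{LM} of the cross consists of the vectors
\[
 \xi_1=-\xi_3=(\sin\phi,0),\qquad\xi_2=-\xi_4=(0,\cos\phi).
\]
By direct computation and \eqref{strict},
\begin{equation}\label{calibration}
 \xi_{i+1}-\xi_i=\nu_i,\qquad|\xi_{i+2}-\xi_i|<s,\qquad
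 \xi_i\cdot\tau_i=\xi_{i+1}\cdot\tau_i=\sin\phi\cos\phi.
\end{equation}

\subsection{Variational maximum principle}
The next statement is a simple case of the principle of Alikakos and Fusco \cite{AF}, proved by a variant of their cut-off; see also \cite{sourdis}.

\begin{proposition}\label{prop:maxp}
Let $B$ be a disk and let $u\in H^1(B;\BR^2)$ be bounded, with $|u-a_i|\leq\delta$ on $\pa B$. Suppose that $J_1(u;B)\leq J_1(w;B)$ for every $w\in u+H^1_0(B;\BR^2)$ with values in $\overline B_\delta(a_i)$. Then $|u-a_i|\leq\delta$ a.e.\ in $B$.
\end{proposition}

\begin{proof}
For $r\geq0$ and $|\omega|=1$, put
\[
 \Phi(a_i+r\omega):=a_i+\min\{r,(2\delta-r)^+\}\,\omega.
\]
This is a $1$-Lipschitz retraction onto $\overline B_\delta(a_i)$. It satisfies $W\circ\Phi\leq W$, with strict inequality for $\delta<r<2\delta$. Comparing $u$ with $w=\Phi\circ u$ shows that $\{\delta<|u-a_i|<2\delta\}$ is a null set. Thus the function $\min\{(|u-a_i|-\delta)^+,\delta\}\in H^1_0(B)$ has zero gradient, and so it vanishes.
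\end{proof}

\section{Minimizers on a rhombus with pointwise constraints}\label{sec:rhombus}

In place of boundary data we use the classes
\[
 \cA_t(z):=\{u\in H^1(Q_t(z);\BR^2):\ |u-a_i|\leq\delta\text{ a.e.\ on }z+tK_i,\ \ i=1,\dots,4\}.
\]
Let $\Pi$ be the nearest point projection onto $\overline B_M$. By (W1), composition with $\Pi$ does not increase the energy. It also preserves $\cA_t(z)$.

\begin{lemma}[Upper bound]\label{lem:upper}
There are constants $R_0,\Lambda>0$ such that, for $R\geq R_0$, the functional $J_1(\cdot\,;Q_R)$ has a minimizer $u_R$ in $\cA_R(0)$ with
\[
 |u_R|\leq M,\qquad J_1(u_R;Q_R)\leq4R+\Lambda.
\]
\end{lemma}

\begin{proof}
Take a smooth, $0$-homogeneous partition of unity $\chi_1,\dots,\chi_4$ on $\BR^2\setminus\{0\}$ such that $\chi_i=1$ on an open sector $G_i$ containing $\tau_i$, and $\chi_i=0$ outside $\overline{D_i\cup D_{i+1}}$. Let $g$ be a smooth map on $\BR^2$ with
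\[
 g(x)=\sum_{i=1}^4\chi_i(x)\,U_{i,i+1}(x\cdot\nu_i)\qquad\text{for }|x|\geq1.
\]
Lemma \ref{lem:decay} gives
\[
 |g-a_i|+|\nabla g|\leq Ce^{-c\dist(x,\Gamma)}\qquad\text{in }D_i.
\]
Hence $g\in\cA_R(0)$ for large $R$, and $g$ has finite energy outside $\bigcup_iG_i$. On $(G_i\cap Q_R)\setminus B_1$ we have $g=U_{i,i+1}(x\cdot\nu_i)$ and $0<x\cdot\tau_i<R$, so the energy there is at most $R$. Thus $J_1(g;Q_R)\leq4R+\Lambda$. The direct method, applied to a minimizing sequence composed with $\Pi$, gives $u_R$.
\end{proof}

The constraints do not interfere with the maximum principle.

\begin{lemma}\label{lem:maxp}
If $B\Subset Q_R$ is a disk and $|u_R-a_i|\leq\delta$ on $\pa B$, then $|u_R-a_i|\leq\delta$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
Let $j\neq i$. By Lemma \ref{lem:geom}(i), the set $RK_j$ is open, connected and not contained in $\overline B$. If it met $B$, it would contain an arc of $\pa B$, on which the trace of $u_R$ would be within $\delta$ of both $a_i$ and $a_j$. This is impossible. So all the competitors in Proposition \ref{prop:maxp}, extended by $u_R$, belong to $\cA_R(0)$, and that proposition applies.
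\end{proof}

The main result of this section says that, in the sharp interface limit, the constraints and the upper bound leave only translates of the given cross.

\begin{proposition}[Rigidity of the cross]\label{prop:rigidity}
Let $\e_k\to0$, and let $v_k\in\cA_1(0)$ satisfy
\[
 |v_k|\leq M,\qquad\limsup_{k\to\infty}J_{\e_k}(v_k;Q_1)\leq4.
\]
Then there is $y\in Y$ such that, along a subsequence, $v_k\to u_\Gamma(\cdot-y)$ a.e.\ in $Q_1$, and $J_{\e_k}(v_k;B)\to0$ for every disk $B\Subset Q_1\setminus(y+\Gamma)$.
\end{proposition}

\begin{proof}
Let $v=\sum_ia_i\1_{E_i}$ be a limit given by Proposition \ref{prop:baldo}. Then $v=a_i$ a.e.\ on $K_i$.

\emph{Step 1: slicing.} Call $\rho\in(\frac14,1)$ \emph{bad} if, for some $i$, the map $v$ takes a value $a_j\notin\{a_i,a_{i+1}\}$ on a set of positive length in the $i$-th side of $Q_\rho$. Let $\cB$ be the set of bad radii.

For a.e.\ $\rho\in(\frac14,1)$, the maps $v_k$ are $H^1$ on the sides of $Q_\rho$ and converge to $v$ at $\ch$-a.e.\ point of them. Moreover, $v=a_i$ at $\ch$-a.e.\ point near the vertex $\rho q_i\in K_i$. By \eqref{MM}, the lower limit of the energy on each side is at least $1$. If a third phase $a_j$ occurs on the $i$-th side, this improves to $\sigma_{ij}+\sigma_{j,i+1}=1+s$. Therefore
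\[
 \liminf_{k\to\infty}\int_{\pa Q_\rho}e_{\e_k}(v_k)\,d\ch\geq4+s\1_\cB(\rho)
 \qquad\text{for a.e. }\rho\in(\tfrac14,1).
\]
Use this bound outside $Q_\rho$, with the coarea formula and Fatou's lemma, and use \eqref{liminf} inside $Q_\rho$. Since the total energy is at most $4$ in the limit, we get
\begin{equation}\label{slicing}
 \cP(E;Q_\rho)+s\,|\cB\cap(\rho,1)|\leq4\rho\qquad\text{for all }\rho\in[\tfrac14,1).
\end{equation}
For $\rho=\frac14$ this gives $|\cB|\leq1/s<\frac34$. So $(\frac14,1)\setminus\cB$ has positive measure.

\emph{Step 2: calibration.} Let $X=\sum_i\xi_i\1_{E_i}$, and let $n_{ij}$ be the unit normal to $\Sigma_{ij}:=\pa^*E_i\cap\pa^*E_j\cap Q_1$ pointing into $E_j$. If $\rho\in(\frac14,1)\setminus\cB$, then $X\cdot\tau_i=\sin\phi\cos\phi$ on the $i$-th side of $Q_\rho$, by \eqref{calibration}. The flux of $X$ through each side is thus $\rho$. For almost every such $\rho$, the Gauss--Green formula and $|\xi_j-\xi_i|\leq\sigma_{ij}$ give
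\begin{equation}\label{flux}
 4\rho=(\dive X)(Q_\rho)=\sum_{i<j}\int_{\Sigma_{ij}\cap Q_\rho}(\xi_j-\xi_i)\cdot n_{ij}\,d\ch\leq\cP(E;Q_\rho).
\end{equation}
By \eqref{slicing}, equality holds in \eqref{flux}, and $|\cB\cap(\rho,1)|=0$. We may therefore let $\rho\to1$ through such radii. It follows that $\cP(E;Q_1)=4$ and that $(\xi_j-\xi_i)\cdot n_{ij}=\sigma_{ij}$ at $\ch$-a.e.\ point of $\Sigma_{ij}$. In view of \eqref{calibration},
\[
 \ch(\Sigma_{13})=\ch(\Sigma_{24})=0,\qquad n_{i,i+1}=\nu_i\quad\ch\text{-a.e.\ on }\Sigma_{i,i+1}.
\]

\emph{Step 3: conclusion.} Up to a null set, the reduced boundary of $E_2\cup E_3$ in $Q_1$ is $\Sigma_{12}\cup\Sigma_{34}$, and its inner normal is the constant vector $\nu_1=-\nu_3$. As $Q_1$ is convex, $\1_{E_2\cup E_3}$ is a nondecreasing function of $x\cdot\nu_1$. The same holds for $E_3\cup E_4$ and $\nu_2$. Hence, up to null sets,
\[
 E_2\cup E_3=Q_1\cap\{x\cdot\nu_1>b_1\},\qquad E_3\cup E_4=Q_1\cap\{x\cdot\nu_2>b_2\}
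\]
for some $b_1,b_2\in\BR$. This means that $v=u_\Gamma(\cdot-y)$, where $y\cdot\nu_1=b_1$ and $y\cdot\nu_2=b_2$. Lemma \ref{lem:geom}(ii) gives $y\in Y$.

Finally, if $B\Subset Q_1\setminus(y+\Gamma)$, then \eqref{liminf} gives $\liminf_kJ_{\e_k}(v_k;Q_1\setminus\overline B)\geq4$. So the energy in $B$ tends to $0$.
\end{proof}

\section{Good rhombi and almost monotonicity}\label{sec:good}

Let $R\geq R_0$. The \emph{excess} of $u_R$ on a rhombus $Q_t(z)\subset Q_R$ is
\[
 \cE(z,t):=J_1(u_R;Q_t(z))-4t.
\]
We say that $Q_t(z)\subset Q_R$ is \emph{good} for $u_R$ if
\[
 u_R\in\cA_t(z)\qquad\text{and}\qquad\cE(z,t)\leq\Lambda+1.
\]
We first pass the constraints to a rhombus of half the size, and then the bound on the excess.

\begin{proposition}\label{prop:half}
There is $t_*>0$, independent of $R$, with the following property. If $Q_t(z)$ is good for $u_R$ and $t\geq t_*$, then $u_R\in\cA_{t/2}(z')$ for some $z'\in z+tY$.
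\end{proposition}

\begin{proof}
Otherwise there are rhombi $Q_{t_k}(z_k)$, good for $u_{R_k}$, with $t_k\to\infty$, for which the conclusion fails. Put $\e_k=1/t_k$ and $v_k=u_{R_k}(z_k+t_k\,\cdot)$. Then $v_k\in\cA_1(0)$ and
\[
 J_{\e_k}(v_k;Q_1)\leq4+(\Lambda+1)\e_k.
\]
Take the subsequence and the point $y\in Y$ given by Proposition \ref{prop:rigidity}.

Let $B_{2r}(x)\Subset Q_1\cap(y+D_i)$. On this disk $v_k\to a_i$ a.e.\ and the energy tends to $0$, so $f_i\circ v_k\to0$ in $W^{1,1}(B_{2r}(x))$. By Fubini's theorem there are radii $r_k\in(r,2r)$ such that the $W^{1,1}$ norm of $f_i\circ v_k$ on the circle $\pa B_{r_k}(x)$ tends to $0$. The same is then true of its supremum on that circle. By \eqref{wells}, $|v_k-a_i|\leq\delta$ on $\pa B_{r_k}(x)$ for large $k$, and Lemma \ref{lem:maxp} extends this bound to $B_r(x)$.

Finitely many such disks $B_r(x)$ cover the compact set $y+\frac12\overline{K_i}\subset Q_1\cap(y+D_i)$. Hence $v_k\in\cA_{1/2}(y)$ for large $k$. So the conclusion holds with $z'=z_k+t_ky$, a contradiction.
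\end{proof}

Let $z'\in z+tY$. The rhombus $Q_{t/2}(z')$ is the image of $Q_t(z)$ under the homothety with ratio $\frac12$ and center $2z'-z\in Q_t(z)$. The segments joining corresponding vertices therefore cut the region between the two rhombi into four trapezoids; see Figure \ref{fig}. Let $T_i$ be the closed trapezoid whose bases are the two $i$-th sides.

\begin{lemma}[Almost monotonicity]\label{lem:mono}
If $Q_t(z)\subset Q_R$, $u_R\in\cA_t(z)$ and $z'\in z+tY$, then
\begin{equation}\label{mono}
 \cE(z',t/2)+\frac12\sum_{i=1}^4\int_{T_i}|\pa_{\tau_i}u_R|^2\,dx\leq\cE(z,t)+2te^{-\kappa\beta t}.
\end{equation}
\end{lemma}

\begin{proof}
Slice $T_i$ by segments parallel to its bases, that is, in the direction $\nu_i$. These have length at least $t$. By Lemma \ref{lem:geom}(iii), the two end portions of length $\beta t$ of a slice lie in $z+tK_i$ and $z+tK_{i+1}$. Applying Lemma \ref{lem:1d} on almost every slice, we obtain
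\[
 J_1(u_R;T_i)\geq h_i\,(1-e^{-\kappa\beta t})+\frac12\int_{T_i}|\pa_{\tau_i}u_R|^2\,dx,
\]
where $h_i=\frac t2+(z-z')\cdot\tau_i$ is the height of $T_i$. Since $\sum_i\tau_i=0$, we have $\sum_ih_i=2t$ for every $z'$. Summing over $i$ gives \eqref{mono}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $t_0\geq\max\{1,R_0,t_*\}$ so large that the numbers $t_j:=2^jt_0$ satisfy
\begin{equation}\label{t0}
 \sum_{j=1}^\infty2t_je^{-\kappa\beta t_j}\leq1.
\end{equation}

\emph{Step 1: descent to the scale $t_0$.}
Let $N\geq5$, $R=t_N$ and $z_N=0$. By Lemma \ref{lem:upper}, the rhombus $Q_{t_N}(z_N)$ is good for $u_R$, with excess at most $\Lambda$. Suppose that good rhombi $Q_{t_N}(z_N),\dots,Q_{t_j}(z_j)$ have been chosen, with $j\geq1$. Proposition \ref{prop:half} gives
\[
 z_{j-1}\in z_j+t_jY\qquad\text{with}\qquad u_R\in\cA_{t_{j-1}}(z_{j-1}).
\]
Adding \eqref{mono} over the steps made so far and using \eqref{t0}, we get $\cE(z_{j-1},t_{j-1})\leq\Lambda+1$. So the new rhombus is good, and the construction continues down to $Q_{t_0}(z_0)$.

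Set $U_N:=u_R(z_0+\cdot)$, and translate all the rhombi by $-z_0$, keeping the notation. Since $Y$ is convex and symmetric and $t_1+\dots+t_j\leq2t_j$, we now have
\begin{equation}\label{centers}
 z_0=0,\qquad z_j\in2t_jY,\qquad\|z_j\|\leq t_j/10.
\end{equation}
Let $T_i^j$ be the trapezoids between $Q_{t_j}(z_j)$ and $Q_{t_{j-1}}(z_{j-1})$. The excess on the smallest rhombus is at least $-4t_0$, so the sum of \eqref{mono} over all steps gives
\begin{equation}\label{tilt}
 \sum_{j=1}^N\sum_{i=1}^4\int_{T_i^j}|\pa_{\tau_i}U_N|^2\,dx\leq2(\Lambda+1+4t_0).
\end{equation}

\emph{Step 2: the entire solution.}
By \eqref{centers}, $Q_{R/8}$ is contained in $Q_{R/4}(z_N)$, where there is no constraint. Thus $U_N$ minimizes $J_1$ under perturbations supported in $Q_{R/8}$, and it solves \eqref{eq:AC} there. Since $|U_N|\leq M$, interior estimates give local $C^{2,\alpha}$ bounds independent of $N$. A subsequence converges in $C^2_{\mathrm{loc}}$ to an entire solution $U$ with $|U|\leq M$.

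Let $\Omega$ and $V$ be as in \eqref{minimality}. The map $\zeta=\Pi\circ V-U$, extended by zero outside $\Omega$, is bounded and belongs to $H^1(\BR^2;\BR^2)$. For large $N$ we have $J_1(U_N;\Omega)\leq J_1(U_N+\zeta;\Omega)$. In the limit,
\[
 J_1(U;\Omega)\leq J_1(\Pi\circ V;\Omega)\leq J_1(V;\Omega).
\]

\emph{Step 3: the blow-down.}
Fix $1\leq j\leq N-4$ and write $Q=Q_{t_j}(z_j)$. By \eqref{centers}, $B_{t_j/2}\subset Q\Subset Q_{R/8}$, so $U_N$ is $C^2$ on $\overline Q$. Since $Q$ is good,
\begin{equation}\label{potential}
 \int_QW(U_N)\,dx\leq Ct_j.
\end{equation}
We estimate the area of the set
\[
 F:=\{x\in Q\setminus\Gamma:\ |U_N(x)-u_\Gamma(x)|>2\delta\}.
\]

Let $\gamma_i$ be the polygonal line through the vertices $z_l+t_lq_i$, $0\leq l\leq j$. These vertices lie in the convex set $D_i$ by \eqref{geom} and \eqref{centers}, so $\gamma_i\subset D_i$. By Lemma \ref{lem:geom}(iii) and continuity, $|U_N-a_i|\leq\delta$ on $\gamma_i$. The polygon $S_i:=T_i^1\cup\dots\cup T_i^j$ is bounded by $\gamma_i$, $\gamma_{i+1}$ and the $i$-th sides of $Q_{t_0}$ and $Q$. The four polygons $S_i$ cover $Q\setminus Q_{t_0}$.

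Take $x\in F$ in the interior of $S_i$, and move from $x$ in the direction $-\tau_i$ to the first point $x'\in\pa S_i$. Either $x'\in\pa Q_{t_0}$, or $x'\in\gamma_m$ with $m\in\{i,i+1\}$. In the second case $x\in D_m$, because $x'\in D_m$ and $\tau_i\in\overline{D_m}$. Then $|U_N-a_m|$ grows from at most $\delta$ to more than $2\delta$ along $[x',x]$, and so
\[
 \int_{[x',x]}\sqrt{W(U_N)}\,|\pa_{\tau_i}U_N|\,d\ch\geq c.
\]
The lines parallel to $\tau_i$ that meet $\overline{Q_{t_0}}$ fill a strip of width at most $Ct_0$, and every line meets $Q$ in length at most $Ct_j$. Fubini's theorem, the Cauchy--Schwarz inequality, \eqref{tilt} and \eqref{potential} now give
\[
 |F|\leq Ct_j\Big(t_0+\sum_{i=1}^4\int_{S_i}\sqrt{W(U_N)}\,|\pa_{\tau_i}U_N|\,dx\Big)\leq Ct_j^{3/2}.
\]
Almost everywhere on $Q\setminus F$ we have $|U_N-u_\Gamma|\leq C\sqrt{W(U_N)}$, by \eqref{wells}. Using \eqref{potential} again,
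\[
 \int_{B_{t_j/2}}|U_N-u_\Gamma|\,dx
 \leq2M|F|+C|Q|^{1/2}\Big(\int_QW(U_N)\,dx\Big)^{1/2}\leq Ct_j^{3/2}.
\]
The constant does not depend on $j$ or $N$. Letting $N\to\infty$, we obtain the same bound for $U$ and every $j\geq1$. As $t_j=2^jt_0$, it follows that
\[
 \int_{B_r}|U-u_\Gamma|\,dx\leq Cr^{3/2}\qquad\text{for all }r\geq1.
\]
Since $u_\Gamma$ is $0$-homogeneous, for all $L,R\geq1$ we conclude that
\[
 \int_{B_L}|U(Rx)-u_\Gamma(x)|\,dx\leq CL^{3/2}R^{-1/2}.
\]
This proves \eqref{blowdown} and \eqref{rate}.\qed

\begin{thebibliography}{99}

\bibitem{AF}
N.~D. Alikakos and G.~Fusco,
A maximum principle for systems with variational structure and an application to standing waves,
\emph{J. Eur. Math. Soc.} 17 (2015), 1547--1567.

\bibitem{AFG}
N.~D. Alikakos, G.~Fusco and Z.~Geng,
On the planar four-junction solution to a vector-valued Allen-Cahn system,
arXiv:2611.20042 (2026).

\bibitem{AFS}
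N.~D. Alikakos, G.~Fusco and P.~Smyrnelis,
\emph{Elliptic Systems of Phase Transition Type},
Birkh\"auser, 2018.

\bibitem{AG}
N.~D. Alikakos and Z.~Geng,
On the triple junction problem on the plane without symmetry hypotheses,
arXiv:2210.17134.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{baldo}
S.~Baldo,
Minimal interface criterion for phase transitions in mixtures of Cahn-Hilliard fluids,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 67--90.

\bibitem{BGS}
L.~Bronsard, C.~Gui and M.~Schatzman,
A three-layered minimizer in $\BR^2$ for a variational problem with a symmetric three-well potential,
\emph{Comm. Pure Appl. Math.} 49 (1996), 677--715.

\bibitem{G1}
Z.~Geng,
Uniqueness of the blow-down limit for triple junction problem,
arXiv:2404.02859.

\bibitem{G2}
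Z.~Geng,
Rigidity results for a triple junction solution of Allen-Cahn system,
arXiv:2412.02954.

\bibitem{G3}
Z.~Geng,
Classification of minimizing solutions to a two-dimensional Allen-Cahn system,
arXiv:2607.19671 (2026).

\bibitem{LM}
G.~Lawlor and F.~Morgan,
Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms,
\emph{Pacific J. Math.} 166 (1994), 55--83.

\bibitem{modica}
L.~Modica,
The gradient theory of phase transitions and the minimal interface criterion,
\emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{SS}
\'E.~Sandier and P.~Sternberg,
Allen-Cahn solutions with triple junction structure at infinity,
arXiv:2305.13474.

\bibitem{savin}
O.~Savin,
Regularity of flat level sets in phase transitions,
\emph{Ann. of Math.} 169 (2009), 41--78.

\bibitem{sourdis}
C.~Sourdis,
On a maximum principle for vector minimizers to the Allen-Cahn energy,
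arXiv:1403.6097.

\bibitem{SZ}
P.~Sternberg and W.~P. Ziemer,
Local minimisers of a three-phase partition problem with triple junctions,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994), 1059--1073.

\end{thebibliography}

\end{document}
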